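# Quantum Sample and Conquer and Its Applications to Sublinear Incidence, Intersection, and Diameter Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a master theorem for quantum divide and conquer on unsorted inputs. Suppose that a sample suffices to split the search for a $k$-tuple among $n$ items into about $b^c$ subproblems, each $b$ times smaller, where $1\le c\le 2$. The resulting classical algorithm takes about $n^c$ time. We give a quantum algorithm that takes $O(n^{k/(k+2-c)+\varepsilon})$ time, which is sublinear whenever $c<2$. This lowers the quantum exponent of Hopcroft's problem from $5/6$ to $3/4$, and it improves the exponent of bichromatic closest pair in every fixed dimension $d\ge2$. It also gives the optimal exponent, $2/3$, for segment intersection detection, and for diameter and convex hull containment in two and three dimensions.

## 1 Introduction

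Many classical algorithms for geometric search problems consist of three steps:

1. ***Sample***: choose a few input objects and use them to decompose space into cells.
2. ***Divide***: form one subproblem per cell, from the objects that are relevant to it.
3. ***Conquer***: search the subproblems recursively.

If there are $b^c$ subproblems of size $n/b$, the running time is about $n^c$. Quantum versions of divide and conquer have been developed by Childs, Kothari, Kovacs-Deak, Sundaram, and Wang [13], Allcock, Bao, Belovs, Lee, and Santha [3], Jeffery and Pass [23], and Vihrovs [27]. For search problems, they replace the number of subproblems in the recurrence by its square root.

The obstacle to sublinear time in geometry is the divide step. Writing the subproblems down takes linear time. Fetching their objects on demand by Grover search costs a factor of $\sqrt b$ per level, which again leads to at least linear time. Fukuzawa, Goodrich, and Irani [18] avoid the obstacle by assuming sorted input, and they construct planar convex hulls of size $h$ in $\tilde O(\sqrt{nh})$ time. Elbassioni and Ray [17] recently removed this assumption (see also [31]). These algorithms work with $O(h)$ disjoint intervals, and they are sublinear only when $h$ is.

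A well-known problem that needs deep recursion on overlapping subproblems is ***Hopcroft's problem***: given $n$ points and $n$ lines in the plane, decide whether some point lies on some line. It can be solved classically in $O(n^{4/3})$ time [11]. In this paper, we ask whether every subquadratic algorithm of the above form has a sublinear quantum counterpart.

**Additional Related Work.** Ambainis [4] finds a $k$-tuple with any given property using $O(n^{k/(k+1)})$ *queries*. Matching this bound in *time* requires a fast dynamic data structure whose representation does not depend on its history. Aaronson, Chia, Lin, Wang, and Zhang [1] design one for closest pair. Lacking one for bichromatic closest pair in $\mathbb R^d$, they obtain $O(n^{1-1/(2d)+\varepsilon})$ time for that problem.

Andrejevs, Belovs, and Vihrovs [6] solve Hopcroft's problem in $\tilde O(n^{5/6})$ time, and its version for hyperplanes in $\mathbb R^d$ in $\tilde O(n^{1-1/(2d+2)})$ time. Sadakane, Sugawara, and Tokuyama [26] treat intersection and proximity problems by adapting an older method that needs $n^{3/4}$ time even for element distinctness. Ambainis and Larka [5] find three concurrent lines in $n^{1+o(1)}$ time by dividing explicitly.

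**Our Results.** We answer the question affirmatively, with a paradigm that we call ***quantum sample and conquer***. To use it, one supplies only a classical polynomial-time divide step, which we call a *splitter* (Definition 4). No problem-specific data structure is needed. Our main result, Theorem 9, turns a splitter with exponent $c$ into a quantum algorithm that finds a $k$-tuple in time
$$O\big(n^{k/(k+2-c)+\varepsilon}\big)$$
for any fixed $\varepsilon>0$. For $c=1$, this matches the query bound of Ambainis up to the factor $n^\varepsilon$. For pairs, it turns the classical exponent $c$ into $2/(4-c)$. Table 1 lists applications.

| Problem | Previous exponent | This work |
|---|---|---|
| Hopcroft's problem in the plane | $5/6$ [6] | $3/4$ |
| Hopcroft's problem in $\mathbb R^d$ | $1-\frac1{2d+2}$ [6] | $1-\frac1{d+2}$ |
| Bichromatic closest pair in $\mathbb R^3$ | $5/6$ [1] | $3/4$ |
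| Bichromatic closest pair in $\mathbb R^d$ | $1-\frac1{2d}$ [1] | $1-\frac1{\lceil d/2\rceil+2}$ |
| Diameter in $\mathbb R^2$ and $\mathbb R^3$ | – | $2/3$ (optimal) |
| Convex hull containment in $\mathbb R^2$ and $\mathbb R^3$ | – | $2/3$ (optimal) |
| Segment intersection detection | – | $2/3$ (optimal) |

*Table 1. Exponents of quantum running times, omitting $\varepsilon$. A dash means that we know of no earlier exponent below $3/4$. Containment asks whether the convex hull of $n$ points lies in the intersection of $n$ halfspaces.*

The idea is as follows. A quantum walk that stores $r$ random items must check them for a solution about $(n/r)^{k/2}$ times. The recursion tree on these items has $r^c$ leaves, so Grover search could check it in $r^{c/2}$ time, but the tree is too large to store. We store a subtree with about $r$ leaves, in which each node keeps one group of its children, and we put the *choices of groups* in superposition too. Choices near the root are expensive to change, but they need few rounds of amplification. With the right nesting, they cost no more in total than building the subtree once, and the running time is about $r+(n/r)^{k/2}r^{c/2}$.

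The nesting follows the nested quantum walks of Jeffery, Kothari, and Magniez [22]. Storing only some of the buckets of a geometric data structure during a walk is an idea that also appears in the lattice sieve of Chailloux and Loyer [10].

## 2 Preliminaries

An ***item*** is a string of $w=\Theta(\log n)$ bits. The input is a list of items $x_0,\dots,x_{n-1}$ in arbitrary order, accessed through a unitary $U_{in}:|i\rangle|y\rangle\mapsto|i\rangle|y\oplus x_i\rangle$. Each input item includes its index, so the input items are distinct. Geometric objects have $O(\log n)$-bit integer coordinates, and dimensions are fixed. We make no general position assumption.

As in [1, 4, 6], we allow random-access gates, which read and write quantum memory at an address in superposition. Time counts these gates, elementary gates, classical steps, and calls to $U_{in}$. In this model, a classical computation of $T$ steps can be run in superposition, and its workspace erased, in $\tilde O(T)$ time. The notation $\tilde O$ hides factors polylogarithmic in $n$, and logarithms are binary. All our algorithms succeed with high probability.

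Let $X$ be a sum of independent indicator variables, or a hypergeometric variable [21]. The Chernoff bounds give $\Pr[X\le \mathbb EX/2]\le e^{-\mathbb EX/8}$, and $\Pr[X\ge y]\le2^{-y}$ for $y\ge6\,\mathbb EX$. By the first bound, given at most $2^\ell$ such variables, with probability at least $1-e^{-\ell}$ they all satisfy
$$\mathbb EX\le 2X+16\ell. \tag{1}$$

**Quantum Subroutines.** We use two standard results. All parameters below, and their inverses, are at most polynomial in $n$.

**Theorem 1 (Grover search [9, 19]).** *The OR of $N$ bits can be computed with $\tilde O(\sqrt N)$ gates and queries to the bits. The circuit restores its workspace, and its error in norm is at most $n^{-K}$ for any desired constant $K$. A nonzero bit can be found within the same bounds.*

**Theorem 2 (Fixed-point amplitude amplification [30]).** *Let $\mathcal A$ be a unitary, $|\psi\rangle$ a state, $\Pi$ a projector, and $p>0$. There is a sequence of $O(1/\sqrt p)$ operations of the forms $\mathcal A$, $\mathcal A^{-1}$, $e^{i\theta|\psi\rangle\langle\psi|}$, and $e^{i\theta\Pi}$, whose order and angles depend only on $p$, such that their product $\mathcal A'$ satisfies*
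$$\|\Pi \mathcal A|\psi\rangle\|^2\ge p\quad\Longrightarrow\quad\|\Pi \mathcal A'|\psi\rangle\|^2\ge 1/2 .$$

We combine these into a version of nested quantum walk search [22, 24] for product spaces. We include a proof, since we need a time bound and have no promise about unsuccessful choices.

A ***configuration*** $\omega=(\omega_0,\dots,\omega_L)$ has a constant number of blocks, and block $\omega_j$ consists of $N_j$ registers of $O(\log n)$ bits. Each configuration determines a ***table*** $D(\omega)$, which is an array of fixed length. Assume that we have three deterministic classical procedures.

- *Build* reads $\omega$ and computes $D(\omega)$, in time $T_{\rm build}$.
- *Update* has read access to $\omega$ and $D(\omega)$. Given a new value for one register of block $j$, it lists the resulting changes to the table, in time $T_j$.
- *Test* has the same access and runs any specified one of $N_*$ tests, in time $T_*$.

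A configuration is ***marked*** if some test succeeds. We say that the marked configurations are ***$(p_0,\dots,p_L)$-thick*** if some prefixes of configurations can be called *good* so that the following hold. The empty prefix is good. Every good prefix $(\omega_0,\dots,\omega_{j-1})$ stays good under at least a $p_j$ fraction of the choices of $\omega_j$. Every good full configuration is marked.

**Lemma 3.** *If the marked configurations are $(p_0,\dots,p_L)$-thick, then with probability at least $1/3$ we can find one, with its table and a successful test, in time*
$$\tilde O\Big(T_{\rm build}+\sum_{j=0}^{L}\frac{T_j\sqrt{N_j}}{\sqrt{p_0\cdots p_j}}+\frac{T_*\sqrt{N_*}}{\sqrt{p_0\cdots p_L}}\Big).$$

*Proof.* Let $\mathcal H$ be the span of the states $|\bar\omega\rangle=|\omega\rangle|D(\omega)\rangle$, which we identify with the state space of the registers alone. We can prepare the uniform superposition in $\mathcal H$ in $\tilde O(T_{\rm build})$ time.

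For a register $i$ of block $j$ and a bit string $e$, let $X_{i,e}$ be the operator on $\mathcal H$ that XORs $e$ into register $i$. To implement it, use Update to compute the sorted list of changed addresses, each with the XOR of its old and new contents, and apply these changes. The same computation on the new configuration yields the same list, so repeating it erases the list. This takes $\tilde O(T_j)$ time, even when $i$ and $e$ are in superposition.

The states $|\hat y\rangle\propto\sum_\omega(-1)^{y\cdot\omega}|\bar\omega\rangle$ form an orthonormal basis of $\mathcal H$, and $X_{i,e}|\hat y\rangle=(-1)^{y_i\cdot e}|\hat y\rangle$. Hence, with Hadamard gates on $e$ before and after, the controlled operator is a query to the entry $y_i$. By Theorem 1, we can test whether $y$ vanishes on block $j$ in $\tilde O(T_j\sqrt{N_j})$ time. The projector $\Pi_j$ for this test projects block $j$ onto its uniform superposition and does nothing to the other blocks.

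By computing and uncomputing such tests, we can apply $e^{i\theta\Pi_j\cdots\Pi_L}$ in time $\tilde O(\sum_{l\ge j}T_l\sqrt{N_l})$. Similarly, if $\Pi$ projects onto the marked configurations, we can apply $e^{i\theta\Pi}$ in time $\tilde O(T_*\sqrt{N_*})$.

Assume for now that these operations are exact. Let $\mathcal A_{L+1}$ be the identity. Obtain $\mathcal A_j$ from $\mathcal A_{j+1}$ by Theorem 2, with $p=p_j/2$ and with $\Pi_j\cdots\Pi_L$ in place of $|\psi\rangle\langle\psi|$. Then $\mathcal A_j$ preserves the values of blocks $0,\dots,j-1$.

We claim that if these blocks hold a good prefix and the other blocks are uniform, then $\mathcal A_j$ produces a marked configuration with probability at least $1/2$. This is clear for $j=L+1$. Suppose it holds for $j+1$. Since $\mathcal A_{j+1}$ preserves block $j$, its success probability on a uniform block $j$ is the average over the values of that block, which is at least $p_j/2$. Theorem 2 now gives the claim for $j$.

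We run $\mathcal A_0$, measure, and find a successful test by Grover search. The phase shift for $\Pi_j\cdots\Pi_L$ is used $O((p_0\cdots p_j)^{-1/2})$ times, and the one for $\Pi$ is used $O((p_0\cdots p_L)^{-1/2})$ times. This gives the time bound. The exact algorithm stays in $\mathcal H$ and has polynomially many steps, so the errors from Theorem 1 sum to $o(1)$. ∎

## 3 Quantum Sample and Conquer

Fix a constant $k$. In a ***search problem***, certain sets of $k$ items are ***solutions***, and they can be recognized in $w^{O(1)}$ time. The task is to find a solution among the input items or report that there is none. A ***filter*** is a Boolean circuit on items, which we identify with the set that it accepts.

**Definition 4.** A ***splitter with exponent $c\in[1,2]$*** is a classical randomized algorithm that takes a set $W$ of items containing no solution and an integer $2\le b\le n$. It runs in time polynomial in $|W|$, $b$, and $w$, and it reports failure with probability at most $1/2$. Otherwise, it returns filters $F_0,F_1,\dots,F_a$ of circuit size $(bw)^{O(1)}$, with $a=\tilde O(b^c)$, such that:

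- **(S1)** $F_0\cap W=\emptyset$, and $|F_i\cap W|=O(1+|W|/b)$ for $i\ge1$.
- **(S2)** For every solution $\tau$ among all possible items, there is an $i\ge1$ with $\tau\setminus F_0\subseteq F_i$.

Thus $F_1,\dots,F_a$ are the subproblems, and $F_0$ holds exceptional items of a kind that does not occur in $W$.

Our recursion will have constant depth $L$, with $b=n^{\Omega(1)}$, and we assume that $n$ is large. The exponent hidden in $b^{O(1)}$ will depend only on the problem and its splitter, and never on $L$. This notation absorbs all polylogarithmic factors, including those that depend on $L$.

**The Divide Step.** A splitter may send one item to many subproblems, which would make updates slow. We repair this with the iterative reweighting technique of Welzl [29] and Clarkson [14]. See Algorithm 1.

Pad the splitter's output with empty filters, so that $a\ge b$ is fixed. Let $\ell=b^{O(1)}$, with $\ell\ge b$, bound the number of bits that describe one of its filters. Set $s=b\ell$ and $m=2k\lceil\log n\rceil$. Let $g$ be the least power of two that is at least $16kAa/b$, where $A\ge1$ is the constant in (2) below. Finally, set $\Lambda=10m$ and $\Delta=\Lambda b$. Thus
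$$g=\tilde O(b^{c-1}),\qquad \Lambda=O(\log n),\qquad \Delta=\tilde O(b).$$

> **Algorithm 1.** Divide($S$)
>
> 1. Give each item of $S$ weight 1.
> 2. For $t=1,\dots,m$:
>    - Let $\mu$ be the average of the uniform distribution on $S$ and the distribution proportional to the weights. Let $H_t=\{x\in S:\mu(x)>1/s\}$.
>    - Form $W$ by taking each $x\in S\setminus H_t$ independently with probability $s\mu(x)$.
>    - If $W$ contains a solution, found by brute force, return it.
>    - Run the splitter on $(W,b)$ to get $F_{t,0},\dots,F_{t,a}$.
>    - Call any item outside $H_t$ *bad in round $t$* if it lies in $F_{t,0}$ or in more than $g$ of $F_{t,1},\dots,F_{t,a}$. Double the weights of the bad items of $S$.
> 3. Let $G_0$ accept the items that lie in some $H_t$ or are bad in at least $m/k$ rounds.
> 4. For each $t$ and each $i\ge1$, remove from $F_{t,i}$ the items of $H_t$ and the items bad in round $t$. Put the resulting filter into one of $g$ groups, chosen independently and uniformly.
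> 5. Return $G_0$ and the groups.

**Lemma 5.** *Let $S$ be a set of input items. With probability at least $1-n^{-10}$, Algorithm 1 takes $(|S|+1)b^{O(1)}$ time and returns either a solution in $S$, or filters $G_0$ and $G_{\gamma,i}$, for $1\le\gamma\le g$ and $1\le i\le\Delta$, of circuit size $b^{O(1)}$ such that:*

- **(D1)** *$|G_0\cap S|\le b^{O(1)}$ and $|G_{\gamma,i}\cap S|=O(|S|/b)$.*
- **(D2)** *For each $\gamma$, each of the $n$ input items lies in at most $\Lambda$ of the filters $G_{\gamma,i}$.*
- **(D3)** *For every solution $\tau$, some $G_{\gamma,i}$ contains $\tau\setminus G_0$.*

*Proof.* If $S$ is empty, take $\mu=0$ throughout. In each round, $|W|\le6s$ except with probability $2^{-s}$, and we retry the splitter $O(\log n)$ times if it fails. Apply (1) to $|F\cap W|$ for all filters $F$ described by $\ell$ bits. By (S1), there is a constant $A$ such that, for all $i\ge0$,
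$$\mu(F_{t,i}\setminus H_t)\le\frac{2|F_{t,i}\cap W|+16\ell}{s}\le\frac Ab. \tag{2}$$
Since $\mu(x)\ge1/(2|S|)$ on $S$, this proves the second part of (D1).

By (2) and Markov's inequality, the bad items have $\mu$-measure at most $A/b+aA/(bg)\le1/(8k)$. They therefore carry at most a $1/(4k)$ fraction of the weight. The final total weight is thus at most
$$n\,e^{m/(4k)}<2^{m/k}.$$
So no item of $S$ is bad in $m/k$ rounds, and $|G_0\cap S|\le\sum_t|H_t|\le ms$. This completes (D1).

Let $\tau$ be a solution. The set $\tau\setminus G_0$ has at most $k$ items, each bad in fewer than $m/k$ rounds, so there is a round $t$ in which none is bad. These items are outside $H_t$, and hence also outside $F_{t,0}$. By (S2), they lie in a common $F_{t,i}$, and Step 4 does not remove them. This proves (D3).

Step 4 distributes $ma$ filters, and each item lies in at most $mg$ of them. In expectation, a group therefore receives at most $mb$ filters, of which at most $m$ accept a given item. The second Chernoff bound shows that these numbers exceed $\Delta$ and $\Lambda$ with probability at most $n^{-20}$ each. A union bound over groups and input items gives (D2). We pad each group with empty filters to size $\Delta$.

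Each round takes $(|S|+1)b^{O(1)}$ time, and $O(\log n)$ bits of precision suffice for the sampling. ∎

**The Recursion Tree.** Let $C$ be a sufficiently large integer constant, independent of $L$, and let $r=b^{L+C}\le n$. We classically draw a uniformly random set $R$ of $r$ input items. For each depth $j<L$, we also draw a tape of $rb^{O(1)}$ random bits. These choices define a tree of depth $L$, which we never construct in full.

Each node $v$ has a ***region*** $G_v$, which is the intersection of the filters on its path from the root. Let $R_v=R\cap G_v$. A node is either ***ordinary*** or ***idle***, and the root is ordinary. Every node of depth $j<L$ has a ***side child*** and $g\Delta$ further children, indexed by $(\gamma,i)$.

At an ordinary node $v$ of depth $j<L$, we run Divide($R_v$) with tape $j$. If it returns filters, then $G_0$ leads to the side child, which is idle, and $G_{\gamma,i}$ leads to child $(\gamma,i)$, which is ordinary. If it returns a solution, we call $v$ ***solved***. At a solved or idle node, all children are idle, the filter to the side child accepts everything, and the other filters accept nothing.

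**Lemma 6.** *With probability $1-o(1)$, all calls to Divide in the tree satisfy Lemma 5, and the following hold.*

1. *An ordinary node $v$ of depth $j$ has $|R_v|=O(r/b^j)$, and its region contains $O(n/b^j)$ input items.*
2. *The region of the side child of an unsolved ordinary node contains $O(n/b^L)$ input items.*

*Proof.* The sets $R_v$ at depth $j$ do not depend on tape $j$, and the tree has $\tilde O(b^{cL})=\tilde O(n^2)$ nodes. So a union bound covers all the calls. By (D1), $|R_v|=O(r/b^j)$ in case 1, and $|R_v|\le b^C$ for the side child $v$ in case 2.

Every region is described by $Lb^{O(1)}\le b^C$ bits. Apply (1) to $|R\cap G|$ for all sets $G$ with such a description. It follows that $G_v$ contains at most a $(2|R_v|+16b^C)/r$ fraction of the input. ∎

From now on, fix $R$ and the tapes so that Lemma 6 holds.

**The Stored Subtree.** A ***slot*** of depth $j\le L$ is a string $u\in\{0,\dots,\Delta\}^j$, so there are $\tilde O(b^j)$ slots of depth $j$. For $j<L$, block $\omega_j$ has one register $\gamma_u\in\{1,\dots,g\}$ for each slot $u$ of depth $j$. These registers assign a node $v(u)$ to each slot. The empty slot gets the root, slot $u0$ gets the side child of $v(u)$, and slot $ui$, for $i\ge1$, gets child $(\gamma_u,i)$ of $v(u)$.

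The last block, $\omega_L$, has $r$ registers $z_0,\dots,z_{r-1}$ of $\lceil\log n\rceil$ bits each. Register $z_q$ *selects* the input item with index $z_q\bmod n$. A random value selects any given input item with probability between $1/(2n)$ and $2/n$.

For each slot $u$ of depth $j$, the table $D(\omega)$ stores the following at fixed addresses, padded with zeros.

- A *record*, which says whether $v(u)$ is ordinary. If it is, the record holds $R_{v(u)}$ in sorted order and, for $j<L$, the output of Divide there.
- *Buckets* $B[u,q]$, for $0\le q<r/b^j$, each a list of at most $\kappa=\lceil\log n\rceil$ items.

Bucket $q$ of the empty slot holds the item selected by $z_q$. To form $B[ui,q]$, concatenate $B[u,qb],\dots,B[u,qb+b-1]$ and keep the first $\kappa$ items accepted by the filter from $v(u)$ to $v(ui)$. A bucket of depth $j$ thus draws on $b^j$ consecutive registers. The table is a function of $\omega$ alone, and the truncation lets us bound the update time for every $\omega$.

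There is one test for each slot $u=u_1\cdots u_L$. It succeeds if the node of some prefix of $u$ is solved. It also succeeds if there is a solution among all the items in the buckets of the slots
$$u_1\cdots u_j0^{L-j},\qquad 0\le j\le L. \tag{3}$$
In either case, it exhibits a solution among the input items.

**Lemma 7.** *We have $T_{\rm build}=rb^{O(1)}$, $T_j=(r/b^j)b^{O(1)}$ for $j<L$, and $T_L,T_*=b^{O(1)}$.*

*Proof.* By Lemmas 5 and 6, the entries of a slot of depth $l$ can be computed from those of its parent in $(r/b^l)b^{O(1)}$ time. A slot of depth $j$ has $\tilde O(b^{l-j})$ descendants of depth $l$. So we can recompute all its descendants in $(r/b^j)b^{O(1)}$ time. This bounds $T_{\rm build}$. It also bounds $T_j$, because $\gamma_u$ affects only the descendants of $u$.

If $z_q$ changes, then no record changes, and at depth $j$ only buckets numbered $\lfloor q/b^j\rfloor$ can change. Such a bucket of slot $ui$ changes only if the corresponding bucket of $u$ changes and one of that bucket's old or new items passes the filter to $ui$. By (D2), each changed bucket therefore affects at most $2\kappa(\Lambda+1)$ buckets of the next depth. We can identify and recompute them in $b^{O(1)}$ time. Since $L$ is constant, $\tilde O(1)$ buckets change in all.

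Finally, the slots in (3) hold at most $(L+1)b^C\kappa$ items, so a test can use brute force. ∎

**Lemma 8.** *If the input contains a solution, then the marked configurations are $(p_0,\dots,p_L)$-thick with $p_0=\dots=p_{L-1}=1/g$ and $p_L=\Omega((r/n)^k)$.*

*Proof.* Fix a solution $\tau$ in the input. Starting at the root, repeatedly move to a child given by (D3). This defines a path $v_0,v_1,\dots$ of ordinary nodes, which ends at a solved node or at depth $L$.

For $j\le L$, call $(\omega_0,\dots,\omega_{j-1})$ good if it assigns all nodes of the path of depth at most $j$ to slots. Keeping a prefix good constrains at most one register of the next block, so we can take $p_j=1/g$ for $j<L$. Call a full configuration good if it is marked. It remains to fix a good $(\omega_0,\dots,\omega_{L-1})$ and bound the probability that a random $\omega_L$ makes it marked. If the path ends at a solved node, this probability is 1.

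Otherwise, let $u$ be the slot of $v_L$. Each item $x\in\tau$ has a *route* to one of the slots in (3). It follows the path until it is first accepted by a filter $G_0$, if it ever is, and then it follows side children. By (D3), $x$ passes every filter on its route. By Lemma 6, the region at depth $j$ of the route contains $O(n/b^j)$ input items.

Reserve a separate range of $\lfloor r/k\rfloor$ registers for each item of $\tau$. With probability $\Omega((r/n)^k)$, every item of $\tau$ is selected within its range. Condition on this event and on the first register in each range that selects its item. The other registers remain independent, and each selects any given item with probability $O(1/n)$.

Consider the bucket that should hold $x$ at depth $j$ of its route. Of the $b^j$ registers it draws on, $O(1)$ in expectation select items in its region. By Markov's inequality, more than $\kappa$ do so with probability $O(1/\kappa)$. There are at most $kL$ such buckets, so with probability $1-o(1)$ none is truncated. Then every item of $\tau$ reaches the end of its route, and the test for $u$ succeeds. ∎

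Algorithm 2 puts the pieces together.

> **Algorithm 2.** SampleAndConquer($U_{in}$, $L$)
>
> 1. Let $b$ be the largest integer with $b^{L+C}\le n^{k/(k+2-c)}$, and let $r=b^{L+C}$.
> 2. Draw $R$ and the tapes.
> 3. Run the search of Lemma 3, with the parameters of Lemmas 7 and 8.
> 4. If it yields a solution, verify it against the input and return it. Otherwise, return "none."

**Theorem 9 (Quantum master theorem).** *If a search problem with solutions of size $k$ has a splitter with exponent $c\in[1,2]$, then for every $\varepsilon>0$ there is a quantum algorithm that solves it in $O(n^{k/(k+2-c)+\varepsilon})$ time.*

*Proof.* We stop every procedure at its time bound, in case Lemma 6 fails. Algorithm 2 never returns a false solution. If a solution exists, it finds one with probability at least $1/3-o(1)$, and we repeat it $O(\log n)$ times.

We now evaluate the bound of Lemma 3. For $j<L$, we have $N_j=\tilde O(b^j)$, so the term for block $j$ is
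$$b^{O(1)}\cdot\frac r{b^j}\cdot b^{j/2}\cdot g^{(j+1)/2}\;\le\; b^{O(1)}\,r\,b^{j(c-2)/2}\;\le\; b^{O(1)}r .$$
Since $N_L=r$ and $N_*=\tilde O(b^L)$, the terms for block $L$ and for the tests are at most
$$b^{O(1)}\sqrt r\;g^{L/2}\,(n/r)^{k/2}\;\le\; b^{O(1)}\,r^{c/2}(n/r)^{k/2}.$$
As $r=\Theta(n^{k/(k+2-c)})$, this is also at most $b^{O(1)}r$. Finally, $b\le n^{1/L}$, so the factor $b^{O(1)}$ is at most $n^{\varepsilon}$ when $L$ is a large enough constant. ∎

## 4 Quantum Segment Intersection

To apply Theorem 9, we only need classical geometry. We start with a simple example.

A ***cell*** is a set of real vectors defined by a first-order formula of constant size, built from polynomial inequalities of bounded degree with $O(w)$-bit integer coefficients. There are $2^{O(w)}$ cells. By the Tarski–Seidenberg theorem, any fixed first-order condition on a cell and an item, such as whether they meet, has a circuit of size $w^{O(1)}$.

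We also use the usual $\varepsilon$-net argument [16, 20]. Fix $2^{O(w)}$ subsets of a set $Q$, and a constant $K$. By a union bound, $O(tw)$ random draws from $Q$ hit all of these subsets that have more than $|Q|/t$ elements, except with probability $2^{-Kw}$. We call such a sample a ***$1/t$-net***.

**Theorem 10.** *There is a quantum algorithm that finds two intersecting segments among $n$ segments in the plane, or reports that there are none, in $O(n^{2/3+\varepsilon})$ time.*

*Proof.* We give a splitter with exponent 1. The segments of $W$ are pairwise disjoint. Draw a $1/b$-net $Z\subseteq W$ for the subsets of the form "all segments meeting a given cell." The trapezoidal map of $Z$ [7] partitions the plane into $O(bw)$ open trapezoids, open edges, and vertices. Each of these cells is contained in a segment of $Z$ or is disjoint from all of them.

For each cell of the map, output the filter accepting the segments that meet it, and let $F_0=\emptyset$. Two intersecting segments meet a common cell, which gives (S2). A cell inside a segment of $Z$ meets only one segment of $W$, and any other cell meets at most $|W|/b$ by the net property. This gives (S1), which we check by counting. ∎

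The proof also applies to half-open segments. It therefore tests in the same time whether a polygon with $n$ nondegenerate edges is simple.

## 5 Quantum Incidence, Containment, and Proximity Problems

In this section, every item is a red or blue integer vector, and a solution consists of a red item $p$ and a blue item $q$. Let $\varphi(p,q)$ be a fixed semialgebraic predicate, which may involve an $O(w)$-bit integer parameter $\lambda$. A blue item $q$ ***crosses*** a cell if $\varphi(\cdot,q)$ is not constant on the cell.

**Definition 11.** The predicate $\varphi$ is ***$\delta$-decomposable*** for a problem if the following holds, and also holds with the colors exchanged. Given red items $P$ and blue items $Z$ that together contain no solution, one can compute in polynomial time $O((|Z|+1)^\delta)$ cells that cover $P$ and are crossed by no item of $Z$.

The next lemma expresses the classical primal–dual and multilevel cutting techniques [12, 25] as a splitter.

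**Lemma 12.** *Suppose that the solutions are defined by a fixed Boolean combination of $\delta$-decomposable predicates, where $\delta\ge1$. Then the problem can be solved in $O(n^{1-1/(\delta+2)+\varepsilon})$ quantum time.*

*Proof.* We construct splitters with exponents arbitrarily close to $c=2\delta/(\delta+1)$. This suffices by Theorem 9, because $2/(4-c)=(\delta+1)/(\delta+2)$.

A *rectangle* $X\times Y$ is a pair of filters, one red and one blue. We maintain a family of rectangles and a filter $F_0$ disjoint from $W$, so that every solution avoiding $F_0$ lies in a rectangle. Initially, $F_0$ is empty and a single rectangle contains all pairs. Let $h$ be the number of predicates, let $H$ be a large constant, and put $t=\lceil b^{1/((\delta+1)H)}\rceil$.

To *cut* $X\times Y$ with respect to $\varphi$, let $P=X\cap W$ and $Q=Y\cap W$. Draw a $1/t$-net $Z\subseteq Q$ for the subsets of the form "all items crossing a given cell." Definition 11 gives $\tilde O(t^\delta)$ cells that cover $P$, each crossed by at most $|Q|/t$ items of $Q$. Assign each item of $X$ to the first cell that contains it. Add the unassigned items of $X$ to $F_0$; none of them is in $W$.

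For each cell, pair its assigned items with each of three parts of $Y$: the items for which $\varphi$ is true throughout the cell, those for which it is false throughout, and those that cross the cell. We say that $\varphi$ is *settled* in the first two rectangles. Split the red side of the third into lexicographic intervals, each with at most $\lceil|P|/t^\delta\rceil$ items of $P$. Over all cells, this splitting adds at most $t^\delta$ rectangles.

To *refine* a rectangle, cut it, and then cut each resulting unsettled rectangle with the colors exchanged. This produces $\tilde O(t^{2\delta})$ rectangles. Suppose that each side originally had at most $N$ items of $W$. Then each new rectangle either has $\varphi$ settled or has *shrunk*, meaning that each side has at most $\lceil N/t^{\delta+1}\rceil$ items of $W$.

Refine each rectangle with respect to its first unsettled predicate, and continue until all $h$ predicates are settled or the rectangle has shrunk $H$ times. This recursion has depth at most $H+h$. The number of final rectangles is therefore
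$$\tilde O\big(t^{2\delta(H+h)}\big)=\tilde O\big(b^{c(1+h/H)}\big).$$
The filters have size $(bw)^{O(1)}$, and with probability at least $1/2$ all the crossing bounds hold, which we check by counting.

If all predicates are settled in a rectangle, then either none of its pairs are solutions or all of them are. In the latter case, one side contains no item of $W$, and we add that side to $F_0$. In both cases, we discard the rectangle.

For each remaining rectangle $X\times Y$, output the filter $X\cup Y$, which has at most $2\lceil|W|/b\rceil$ items of $W$. This gives (S2) for the solutions that avoid $F_0$. For the other solutions, it suffices that every item lies in some filter. So we also output at most $b$ lexicographic intervals that cover all items and have at most $\lceil|W|/b\rceil$ items of $W$ each. ∎

The following decompositions are classical, and we review them in Appendix A. Here $\alpha$ and $\beta$ are fixed polynomial maps into $\mathbb R^{d+1}$ with integer coefficients, which may also depend on $\lambda$.

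**Lemma 13.**

1. *Any condition on the sign of $\langle\alpha(p),\beta(q)\rangle$ is $d$-decomposable.*
2. *If the solutions are exactly the pairs with $\langle\alpha(p),\beta(q)\rangle>0$, and $d\ge2$, then this predicate is $\lfloor d/2\rfloor$-decomposable.*
3. *If the solutions are exactly the pairs in $\mathbb Z^3$ with $\|p-q\|^2>\lambda+\frac12$, then this predicate is 1-decomposable.*
4. *The predicate $\|p-q\|^2=\lambda$ in the plane is 2-decomposable.*

**Theorem 14.** *For every fixed $d\ge2$ and $\varepsilon>0$, there are quantum algorithms with the following running times on $n$ objects.*

1. *Hopcroft's problem in $\mathbb R^d$ takes $O(n^{1-1/(d+2)+\varepsilon})$ time.*
2. *In the plane, finding a point on a line, a red segment meeting a blue segment, or two points at a given positive distance takes $O(n^{3/4+\varepsilon})$ time.*
3. *Convex hull containment in $\mathbb R^d$ takes $O(n^{1-1/(\lfloor d/2\rfloor+2)+\varepsilon})$ time.*
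4. *Bichromatic closest pair and diameter in $\mathbb R^d$ take $O(n^{1-1/(\lceil d/2\rceil+2)+\varepsilon})$ time.*
5. *Diameter in $\mathbb R^3$ takes $O(n^{2/3+\varepsilon})$ time.*

*Moreover, for every fixed semialgebraic relation, there is an $\eta>0$ such that finding a related red–blue pair takes $O(n^{1-\eta})$ time.*

*Proof.* We combine Lemmas 12 and 13. For problems without colors, we use a red copy and a blue copy of each point.

An incidence between a point and a hyperplane is the vanishing of an inner product in $\mathbb R^{d+1}$, which gives part 1. Whether two segments meet is determined by the position of each endpoint relative to the other segment's line, and by coordinate comparisons between red and blue endpoints. Each of these is the sign of an inner product in $\mathbb R^3$. Together with Lemma 13(4), this gives part 2.

Containment fails exactly when some point violates some closed halfspace, so Lemma 13(2) gives part 3. For part 4, we use
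$$\lambda-\|p-q\|^2=\big\langle(p,\ \|p\|^2,\ 1),\ (2q,\ -1,\ \lambda-\|q\|^2)\big\rangle .$$
Apply Lemma 13(2), with $d+1$ in place of $d$, to this expression or its negative. This finds a pair with squared distance below or above $\lambda$. Squared distances are $O(\log n)$-bit integers, so a binary search on $\lambda$ finds the exact optimum. Part 5 follows in the same way from Lemma 13(3).

Finally, any polynomial in $p$ and $q$ is an inner product of the vector of monomials in $p$ with a vector of polynomials in $q$. So Lemma 13(1) applies to every semialgebraic relation, for some $d$. ∎

Appendix B shows that the exponent $2/3$ is optimal for segment intersection, containment, and diameter.

## 6 Discussion

For pairs, the exponent in Theorem 9 is optimal at $c=1$. We do not prove that it is optimal for $1<c<2$. In particular, the exponent of Hopcroft's problem now lies between $2/3$ and $3/4$. Its query complexity is $\Theta(n^{2/3})$ [6], so query lower bounds cannot close this gap.

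It would also be interesting to replace the factors $n^\varepsilon$ by polylogarithmic ones, and to find an output-sensitive version of the theorem that reports all solutions.

## A. A Review of Classical Decompositions

We prove Lemma 13. Each case is symmetric in the two colors.

*Part 1.* Consider the arrangement in $\mathbb R^{d+1}$ of the coordinate hyperplanes and the hyperplanes orthogonal to the nonzero vectors $\beta(q)$, for $q\in Z$. It has $N\le|Z|+d+1$ hyperplanes, and its faces are pointed cones. By Cramer's rule, their extreme rays have integer generators with $O(w)$ bits. Represent each nonzero face by the sum of the generators of its extreme rays.

Each chain of faces gives a relatively open simplicial cone, spanned by their representatives. These cones and the origin partition $\mathbb R^{d+1}$, and each $\langle\cdot,\beta(q)\rangle$ has constant sign on each of them. Their preimages under $\alpha$ are our cells.

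The linear spans of the faces in a maximal chain are determined by an ordered choice of $d$ hyperplanes. Given the spans, each face can be extended to the next in at most two ways. So there are $O(N^d)$ chains, even in a degenerate arrangement.

*Part 2.* Since there is no solution, $\alpha(P)$ lies in the cone $\{y:\langle y,\beta(q)\rangle\le0\text{ for all }q\in Z\}$. Keep only the cones from part 1 that lie in this cone. Its intersection with each closed orthant is a cone over a polytope of dimension at most $d$ with at most $N$ facets. Such a polytope has $O(N^{\lfloor d/2\rfloor})$ chains of faces, by the upper bound theorem for flags, which holds for arbitrary polytopes [8].

*Part 3.* This follows Clarkson and Shor [16]. We may assume that $P$ and $Z$ are nonempty, and we merge repeated centers. Let $K$ be the intersection of the balls of radius $\sqrt{\lambda+1/2}$ centered at the points of $Z$. The coordinates are integers, so $P$ lies in the interior of $K$. Fix $o\in P$.

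The balls are congruent, so the part of each sphere that lies in $K$ is an intersection of caps smaller than hemispheres. Each sphere therefore contributes at most one face, which is spherically convex when $|Z|\ge2$. By Euler's formula, $K$ has $O(|Z|)$ edges.

Project the edges from $o$ onto the sides of a cube centered at $o$. We obtain $O(|Z|)$ noncrossing arcs of bounded degree. Their trapezoidal maps have $O(|Z|)$ trapezoids, each determined by $o$ and $O(1)$ centers, and each lying in the projection of one face. Intersect the closed cone from $o$ over each trapezoid with the ball of that face. The resulting cells cover $K$ and are contained in it, so no item of $Z$ crosses them.

*Part 4.* Use the vertical decomposition of the circles of radius $\sqrt\lambda$ centered at the points of $Z$. It has $O((|Z|+1)^2)$ relatively open cells of constant complexity, each contained in or disjoint from each circle [15]. ∎

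## B. Lower Bounds

These reductions are standard (see also [1, 28]). Element distinctness on $n$ values in $\{1,\dots,M\}$, with $M=n^{O(1)}$, requires $\Omega(n^{2/3})$ quantum queries [2]. By coloring the values at random, so does deciding whether a red value equals a blue value. In each reduction below, an object is computed from a single value.

*Segment intersection.* Map $v$ to the segment from $(v,0)$ to $(v,1)$. Two segments meet exactly when their values are equal.

*Containment.* Map a red value $v$ to the point $(v,v^2)$, and a blue value $u$ to the halfplane $y\ge2ux-u^2+1$. The point violates the halfplane exactly when $(u-v)^2<1$.

*Diameter.* Let $\rho=100M^2$. Map a red value $v$ to an integer point nearest to $\rho(\cos(v/M),\sin(v/M))$, and map a blue value $v$ to the negative of that point. If a red value equals a blue value, the diameter is at least $2\rho-2$. Otherwise, it is at most $2\rho\cos(1/(2M))+2\le2\rho-18$.

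All three problems therefore require $\Omega(n^{2/3})$ time, already in the plane.
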